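# A short proof that strong backdoors to forests can be found in linear FPT time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilyk, Munduzbaev, Sharma and Siam recently proved that a strong forest backdoor of size at most $k$ in a non-tautological CNF formula $\phi$ can be found in time $2^{2^{O(k)}}|\phi|$. We give a short, self-contained proof with the same running time. It uses one branching procedure, which works on one formula and one assignment at a time. An orientation of the incidence graph bounds both the number of branches and the depth.

## 1. Introduction

A *clause* is a finite set of literals, and a *formula* is a finite set of clauses. A formula is *non-tautological* if no clause contains both a variable and its negation. The size $|\phi|$ is the total number of variables, clauses and literal occurrences. The *incidence graph* $G(\phi)$ is the simple bipartite graph that joins each clause to the variables occurring in it.

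We identify an *assignment* with the set $T$ of literals it makes true, and write $\overline T$ for the set of their negations. The *reduct* of $\phi$ under $T$ is
$$\phi[T]=\{C\setminus\overline T : C\in\phi,\ C\cap T=\emptyset\}.$$
This is a set, so clauses that become equal are merged. We call $T$ *good for $\phi$* if $G(\phi[T])$ is a forest. A set $X\subseteq\operatorname{var}(\phi)$ is a *strong forest backdoor*, or simply a *backdoor*, if every assignment $T$ with $\operatorname{var}(T)=X$ is good for $\phi$.

**Theorem 1** (Bilyk, Munduzbaev, Sharma and Siam [4, Theorem 1.1]). *Given a non-tautological formula $\phi$ and an integer $k\ge0$, one can find a backdoor of size at most $k$, or correctly report that none exists, in deterministic time $2^{2^{O(k)}}|\phi|$.*

As in [4], we use the word-RAM model, with variables given by consecutive integer indices.

### Previous work

Backdoors were introduced by Williams, Gomes and Selman [13]. Gaspers and Szeider gave FPT algorithms that find a strong backdoor of size at most $2^k$ whenever one of size at most $k$ exists, first for forests [7] and then for bounded treewidth [8]. They left exact detection open. Lokshtanov, Panolan and Ramanujan [10] proved W[2]-hardness by a reduction that, as observed in [4], relies on tautological clauses. FPT algorithms for *weak* backdoors on restricted formulas appear in [6, 7, 10].

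To my knowledge, [4] contains the only previous proof of Theorem 1. It passes to a simultaneous, coloured problem on tuples of formulas, which it solves with three recursive procedures. The first eliminates 4-cycles, using labelled copies of the formulas and a potential function. The second solves instances without 4-cycles, using internal and external cycle killers, a structural analysis of the highest-degree vertices, and a classification of the variables by the cycles they kill. The third combines the first two.

### What is new

The contribution of this paper is a simpler proof. It rests on three changes.

1. **One assignment at a time.** We describe the small good assignments of a single formula by hitting conditions on literals. Backdoors are obtained at the very end, by intersecting $2^k$ such descriptions. No recursion on tuples of formulas is needed.
2. **One branching rule.** We orient the incidence graph with small out-degree and look for a backdoor variable *or one of its out-neighbours*. There are few such vertices. This fact bounds the depth of the search and, by averaging, the number of branches.
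3. **A direct base case.** The rule applies whenever the cyclomatic number exceeds $6k$, compared with $\Theta(k^3)$ in [4]. At most $2^{6k}$ cycles then remain, and we can afford to list them all.

The argument also proves the following statement.

**Theorem 2.** *Let $d\ge2$, and let $\phi$ be a formula, possibly with tautological clauses, such that $G(\phi)$ is $d$-degenerate. Given $\phi$, $d$ and $k$, one can find a backdoor of size at most $k$, or correctly report that none exists, in deterministic time $2^{2^{O(k)}d\log d}\,|\phi|$.*

In [4] this bound is proved for non-tautological formulas, and a separate appendix treats 3-CNF formulas with tautological clauses. Theorem 2 covers both cases, since the incidence graph of a $q$-CNF formula is $q$-degenerate.

### Credit for ideas

From [4] I keep the sign patterns in Lemma 3, the observation behind Lemma 4, and the distinguishing variable for a 4-cycle. The use of the cyclomatic number, of candidate sets, and of deleting a clause guessed to be satisfied also comes from there. No result of [4] is assumed.

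Degree counting is a standard tool for feedback vertex sets [3], and our use of degeneracy is in the spirit of Alon and Gutner [2]. Describing all solutions by hitting conditions parallels the compact representations of feedback vertex sets of Guo et al. [9]; see also [12]. Ye [14] combined such representations across several graphs.

## 2. Preliminaries

A graph is *$d$-degenerate* if every nonempty subgraph has a vertex of degree at most $d$. Repeatedly removing such a vertex tests this in linear time [11]. If we direct the remaining edges of each removed vertex away from it, we obtain an orientation with all out-degrees at most $d$. We write $N^+[v]$ for $v$ together with its out-neighbours, and $N^+[U]=\bigcup_{v\in U}N^+[v]$.

The *cyclomatic number* $c$ of a graph is its number of edges, minus its number of vertices, plus its number of components. We use the following textbook facts.

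* The graph is a forest if and only if $c=0$. Deleting a vertex of degree $a$ lowers $c$ by at most $\max(a-1,0)$.
* The *2-core* is the largest subgraph in which all degrees are at least 2. It is obtained in linear time by repeatedly deleting vertices of degree at most 1, and it has the same cyclomatic number.
* Every cycle is a symmetric difference of some of the $c$ fundamental cycles of a spanning forest. So there are at most $2^c$ cycles, and they can be listed in time $2^{O(c)}$ times the size of the graph.

The next lemma is the only place where tautological clauses must be excluded.

**Lemma 3.** *If a non-tautological formula $\phi$ has a backdoor $X$ with $|X|\le k$, then $G(\phi)$ is $2(3^k+k)$-degenerate.*

*Proof.* Group the clauses by their *pattern*, the set of their literals on variables of $X$. No pattern contains complementary literals, so there are at most $3^k$ groups.

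Given a pattern $\pi$, choose an assignment $T$ to $X$ with $\pi\subseteq\overline T$. It turns each clause $C$ with pattern $\pi$ into $C\setminus\pi$, and these clauses are distinct. Hence the edges between this group and the variables outside $X$ form a subgraph of the forest $G(\phi[T])$.

The edges at $X$ form at most $k$ stars. Thus $G(\phi)$ is a union of at most $3^k+k$ forests, and every nonempty subgraph has average degree less than $2(3^k+k)$. ∎

For a vertex $v$ of an incidence graph $G=G(\psi)$, define a set of literals
$$L(v)=\begin{cases}\{x,\neg x\}&\text{if $v$ is a variable $x$,}\\ C&\text{if $v$ is a clause $C$.}\end{cases}$$
An assignment $T$ *kills* $v$ if it meets $L(v)$, that is, if it assigns the variable or satisfies the clause.

Let $K$ be the set of vertices killed by $T$. Then $G(\psi[T])$ arises from $G-K$ by keeping one vertex from each class of clauses that become equal, and discarding isolated variables. In this way we regard $G(\psi[T])$ as a subgraph of $G$.

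**Lemma 4.** *If $G(\psi)$ has no 4-cycle, then $T$ is good for $\psi$ if and only if it kills a vertex on every cycle of $G(\psi)$.*

*Proof.* Two clauses that become equal have the same neighbours in $G-K$. As there is no 4-cycle, they have at most one neighbour there. So passing from $G-K$ to $G(\psi[T])$ removes only vertices of degree at most 1, and the two graphs have the same cycles. ∎

## 3. The branching rule

Fix $k\ge1$ and $d\ge2$, and put
$$r=k(d+1).$$
In this section, $\psi$ is a formula whose incidence graph $G$ is oriented with out-degrees at most $d$.

Let $T$ be an assignment with $|T|\le k$. Let $K$ be the set of vertices it kills, and let $X$ be the set of variables in $K$. The *key vertices* of $T$ are the vertices of $K\cap N^+[X]$. There are at most $r$ of them, and

$$\text{for every } v\in K,\text{ the set } N^+[v]\text{ contains a key vertex.}\tag{1}$$

Indeed, a killed variable is itself key. A killed clause $C$ is adjacent to some $x\in X$. If the edge is directed from $x$ to $C$, then $C$ is key. Otherwise the key vertex $x$ lies in $N^+[C]$.

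**Lemma 5.** *Suppose that $G$ has a 4-cycle or has cyclomatic number $c>6k$. In time $O(d|\psi|)$ one can compute a set $S$ of at most $8r(d+1)$ vertices that contains a key vertex of every good assignment $T$ with $|T|\le k$. The hypothesis can be tested in the same time.*

*Proof.* Let $T$ be any such assignment, with $K$ and $X$ as above. The set $S$ will not depend on $T$.

**Case 1: $G$ has a 4-cycle**, with variables $x,y$ and clauses $C,D$. Let $z$ be the variable of a literal that lies in exactly one of $C$ and $D$.

If $T$ killed none of $x,y,z,C,D$, then $C\setminus\overline T$ and $D\setminus\overline T$ would be distinct clauses of $\psi[T]$, both adjacent to $x$ and $y$. This is impossible because $T$ is good. By (1), we may therefore take
$$S=N^+[\{x,y,z,C,D\}],$$
which has at most $5(d+1)$ vertices.

**Case 2: $G$ has no 4-cycle and $c>6k$.** Let $H$ be the 2-core of $G$. Give each vertex of $H$ the weight $w(v)=\deg_H(v)-2\ge0$, and give all other vertices weight 0. Write $w(U)$ for the total weight of a set $U$. Then
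$$w(V(G))=2|E(H)|-2|V(H)|\le 2c.$$

We first show that $w(K)>c/4$. Every vertex $v$ of $G$ has at most $w(v)+2$ neighbours in $H$. For $v$ in $H$ this holds by definition, and a vertex outside $H$ has at most one neighbour in $H$ by the maximality of $H$. Since $K$ consists of $X$ and some neighbours of $X$,
$$|K\cap V(H)|\le\sum_{x\in X}\bigl(w(x)+3\bigr)\le w(K)+3k.$$
By Lemma 4, deleting the vertices of $K\cap V(H)$ turns $H$ into a forest. Deleting $v$ lowers the cyclomatic number by at most $w(v)+1$, so
$$c\le w(K)+|K\cap V(H)|\le 2w(K)+3k.$$
As $3k<c/2$, we get $w(K)>c/4$.

Now let each vertex $v$ give $w(v)$ votes to every vertex of $N^+[v]$. At most $2c(d+1)$ votes are cast. By (1), the key vertices together receive at least $w(K)>c/4$ votes. So one of them belongs to
$$S=\{u: u\text{ receives more than }c/(4r)\text{ votes}\}.$$
The bound on the total number of votes gives $|S|\le 8r(d+1)$.

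**Running time.** Everything except finding a 4-cycle takes linear time. For that step we use the method of Chiba and Nishizeki [5]. For each vertex $v$, scan all paths $v,u,t$ with $\deg u\le\deg v$, marking their ends $t$. Reaching some $t$ twice from the same $v$ reveals a 4-cycle. If a 4-cycle exists, this happens when $v$ is a vertex of largest degree on it. Up to a linear term, the work is proportional to
$$\sum_{uv\in E(G)}\min(\deg u,\deg v)\le\sum_{u\to v}\deg u\le 2d\,|E(G)|.\qquad∎$$

## 4. One assignment

Let $\phi$ be a formula whose incidence graph is oriented with out-degrees at most $d$. The following procedure returns a family $\mathcal F$ of sets of literals, or fails. It makes guesses, which we will later enumerate exhaustively.

> **Procedure Describe.**
>
> 1. Set $\psi:=\phi$ and $\mathcal F:=\emptyset$.
> 2. While $G(\psi)$ has a 4-cycle or has cyclomatic number greater than $6k$:
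>    * Compute the set $S$ of Lemma 5. Fail if $S$ is empty or if $r$ iterations have already been completed. Otherwise guess $v\in S$.
>    * If $v$ is a clause $C$, add $C$ to $\mathcal F$ and set $\psi:=\psi\setminus\{C\}$.
>    * If $v$ is a variable, guess $\ell\in\{v,\neg v\}$, add $\{\ell\}$ to $\mathcal F$ and set $\psi:=\psi[\{\ell\}]$.
> 3. For each cycle $Z$ of $G(\psi)$, add the set $\bigcup_{v\in V(Z)}L(v)$ to $\mathcal F$. Return $\mathcal F$.

Each iteration replaces $G(\psi)$ by a subgraph that does not contain $v$, and this subgraph inherits the orientation. A returned family has at most $r+2^{6k}$ members. We say that $T$ *hits* $\mathcal F$ if it meets every member of $\mathcal F$.

**Lemma 6.**

*(a) An assignment that hits a family returned by Describe is good for $\phi$.*

*(b) If $T$ is good for $\phi$ and $|T|\le k$, then some run of Describe returns a family that $T$ hits.*

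*Proof.* If an assignment $T$ meets the set added in an iteration, then that iteration leaves $\psi[T]$ unchanged: it either deletes a clause that $T$ satisfies or applies a literal of $T$. Hence
$$\psi[T]=\phi[T]\quad\text{as long as $T$ hits $\mathcal F$.}\tag{2}$$

(a) Suppose that $T$ hits the returned family. In step 3 the graph $G(\psi)$ has no 4-cycle, and $T$ kills a vertex on each of its cycles. By Lemma 4, $T$ is good for $\psi$. By (2), it is good for $\phi$.

(b) We choose the guesses so that $T$ always hits $\mathcal F$. By (2), $T$ is then good for $\psi$. So whenever the loop condition holds, $S$ contains a key vertex $v$ of $T$. Guess this vertex and, if it is a variable, guess its literal in $T$. Since $T$ kills $v$, it meets the added set.

The vertices $v$ found in this way are distinct, because each is deleted in its iteration. They all belong to the set $N^+[\operatorname{var}(T)\cap\operatorname{var}(\phi)]$ of the original graph $G(\phi)$, which has at most $r$ elements. Thus the loop condition holds at most $r$ times, and the run does not fail. By Lemma 4, $T$ also meets every set added in step 3. ∎

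## 5. All assignments

*Proof of Theorem 2.* If $G(\phi)$ is a forest, return $\emptyset$. Otherwise, if $k=0$, report that there is no backdoor of size at most $k$. In the remaining case, orient $G(\phi)$ with out-degrees at most $d$. Write $x^1=x$ and $x^0=\neg x$, and proceed as follows.

> 1. Guess $h\in\{1,\dots,k\}$ and set $P_1,\dots,P_h:=\operatorname{var}(\phi)$.
> 2. For each $\sigma\in\{0,1\}^h$:
>    * Run Describe on $\phi$ to obtain a family $\mathcal F_\sigma$. If it fails, the whole run fails.
>    * For each $A\in\mathcal F_\sigma$, guess $j\in\{1,\dots,h\}$ and set $P_j:=\{x\in P_j: x^{\sigma_j}\in A\}$.
> 3. If some $P_j$ is empty, fail. Otherwise pick any $x_j\in P_j$ for each $j$, and output $\{x_1,\dots,x_h\}$.

We try all sequences of guesses. If every run fails, we report that there is no backdoor of size at most $k$.

**Every output is a backdoor.** Let $T$ be any assignment to $\{x_1,\dots,x_h\}$, where the $x_j$ need not be distinct. Define $\sigma$ by requiring $x_j^{\sigma_j}\in T$ for all $j$. By step 2, each member of $\mathcal F_\sigma$ contains some $x_j^{\sigma_j}$. So $T$ hits $\mathcal F_\sigma$, and it is good by Lemma 6(a).

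**If a backdoor of size at most $k$ exists, some run succeeds.** Let $x_1,\dots,x_h$ be its distinct elements, and guess this $h$. For each $\sigma$, the assignment $\{x_1^{\sigma_1},\dots,x_h^{\sigma_h}\}$ is good. By Lemma 6(b), some run of Describe returns a family $\mathcal F_\sigma$ that this assignment hits. For each $A\in\mathcal F_\sigma$, guess an index $j$ with $x_j^{\sigma_j}\in A$. Then no $x_j$ is ever removed from its set $P_j$, so the run succeeds.

**Running time.** A run makes at most
$$1+2^k\bigl(3r+2^{6k}\bigr)=2^{O(k)}d$$
guesses, each among $O(kd^2)$ options. So there are at most $2^{2^{O(k)}d\log d}$ runs.

An iteration of Describe takes time $O(d|\phi|)$. This includes merging equal clauses, which takes linear time by radix sorting [1, Section 3.2]. Step 3 of Describe takes time $2^{O(k)}|\phi|$, and each update of a set $P_j$ takes time $O(|\phi|)$. A run therefore takes time $2^{O(k)}d^2|\phi|$. The total time is $2^{2^{O(k)}d\log d}\,|\phi|$. ∎

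*Proof of Theorem 1.* Put $d=2(3^k+k)$ and test in linear time whether $G(\phi)$ is $d$-degenerate. If it is not, there is no backdoor of size at most $k$, by Lemma 3. Otherwise apply Theorem 2. Since $d\log d=2^{O(k)}$, the running time is $2^{2^{O(k)}}|\phi|$. ∎

## References

1. A. V. Aho, J. E. Hopcroft and J. D. Ullman. *The Design and Analysis of Computer Algorithms.* Addison-Wesley, 1974.
2. N. Alon and S. Gutner. Linear time algorithms for finding a dominating set of fixed size in degenerated graphs. *Algorithmica* 54, 2009. arXiv:0806.4735.
3. A. Becker, R. Bar-Yehuda and D. Geiger. Randomized algorithms for the loop cutset problem. *J. Artif. Intell. Res.* 12:219–234, 2000.
4. O. Bilyk, A. Munduzbaev, R. Sharma and M. Siam. Strong backdoor to forests is FPT: tight linear-time FPT for essentially general SAT. arXiv:2611.12321, 2026.
5. N. Chiba and T. Nishizeki. Arboricity and subgraph listing algorithms. *SIAM J. Comput.* 14:210–223, 1985.
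6. J. Dreier, R. Ganian, M. Gründel, R. Sharma and S. Wietheger. Solving SAT via treewidth backdoors in linear time: beyond sparsity. arXiv:2610.18540, 2026.
7. S. Gaspers and S. Szeider. Backdoors to acyclic SAT. *ICALP 2012.* arXiv:1110.6384.
8. S. Gaspers and S. Szeider. Strong backdoors to bounded treewidth SAT. *FOCS 2013.* arXiv:1204.6233.
9. J. Guo, J. Gramm, F. Hüffner, R. Niedermeier and S. Wernicke. Compression-based fixed-parameter algorithms for feedback vertex set and edge bipartization. *J. Comput. Syst. Sci.* 72:1386–1396, 2006.
10. D. Lokshtanov, F. Panolan and M. S. Ramanujan. Backdoor sets on nowhere dense SAT. *ICALP 2022*, LIPIcs 229, 91:1–91:20.
11. D. W. Matula and L. L. Beck. Smallest-last ordering and clustering and graph coloring algorithms. *J. ACM* 30:417–427, 1983.
12. R. Saito and Y. Tamura. $k$-product lists for (generalized) feedback vertex sets: a tool for designing FPT algorithms. arXiv:2611.15024, 2026.
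13. R. Williams, C. P. Gomes and B. Selman. Backdoors to typical case complexity. *IJCAI 2003.*
14. J. Ye. A note on finding dual feedback vertex set. arXiv:1510.00773, 2015.
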